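\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Convergent bounds for reaction under vacancy-assisted diffusion
at any quencher concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The survival probability of an immobile target among quenchers that block each
other on a lattice has been described by a Pad\'e approximation of uncontrolled
accuracy, and by asymptotic laws that require low dimensionality or a large
target. In this paper, the approximation is replaced by a sequence of upper and
lower bounds that converge to the exact result, for any symmetric hopping rates
and any summable reaction rates. The $n$th pair of bounds requires only problems
with at most $n$ quenchers. It determines the logarithm of the survival
probability within the factor $[(1+q^n)/(1-q^n)]^2$, where
$q=(1-\sqrt{1-c})/(1+\sqrt{1-c})$ and $c$ is the concentration. This factor is
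independent of time, dimensionality and reaction rates. For the long-time decay
rate, the relative error of the lower bound is also less than $6/(n+1)$ for all
$c<1$. Closed expressions are derived for a localized sink. In the
hopping-controlled limit on the BCC lattice, they give the quenching rate within
$4.2\%$ at all times and concentrations, and its long-time value within $1.5\%$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the target problem, an immobile excited probe $\mbox{A}^*$ is deactivated by
mobile quenchers $\mbox{B}$, and one asks for the probability $P$ that the probe
is still excited at time $t$. For independent quenchers the answer is
\cite{Tachiya83,Szabo89}
\begin{equation}
P=\exp[-cN(t)],\qquad N(t)=\int_0^t dt'\,k_{\rm cv}(t'),
\label{conventional}
\end{equation}
where $c$ is the number of quenchers per lattice site. The conventional rate
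coefficient $k_{\rm cv}(t)$ is calculated from a single target--quencher pair.

Eq.~(\ref{conventional}) fails when quenchers can hop only to vacant sites. Seki
and Tachiya \cite{Seki} treated this case by combining the method of Nakazato
and Kitahara \cite{Nakazato} with a Pad\'e approximation. Their result is a lower
bound of $P$, and it is exact for a static localized sink. It has been compared
with simulations, \cite{Seki11} but it carries no error estimate. It deteriorates
for fast reactions, where it predicts exponential decay in every dimension. The
general inequalities known for this model are
\cite{Arratia,Burlatsky,Bhatia,Jacoby}
\begin{equation}
(1-c)^{N(t)}\le P\le \exp[-cN(t)],
\label{oldbounds}
\end{equation}
and the lower one can be improved variationally. \cite{Jacoby} The leading
long-time behavior of $\ln P$ has been found in one dimension,
\cite{Grabsch,MeersonSmith} in two dimensions, \cite{Chang,Meerson,Jacoby} and,
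for targets much larger than the lattice spacing, in three dimensions.
\cite{Meerson} These asymptotic laws apply neither at finite times nor to a
target of molecular size in three dimensions, whose decay rate depends on
correlations at the lattice scale.

In this paper, we determine $P$ to any prescribed accuracy from problems with a
bounded number of quenchers. The number needed does not grow with time. The main
result is Eq.~(\ref{main}), and Eq.~(\ref{uniform}) gives an estimate for the
long-time rate that is uniform up to full occupation. For a localized sink we
obtain the closed expressions Eqs.~(\ref{closed}) and (\ref{ratebounds}), with
proven errors.

Two known tools are used. The first is the theorem of Borcea, Br\"and\'en and
Liggett on the zeros of generating functions under site blocking.
\cite{BBL,Wagner} It has been used to write particle numbers and currents as
sums of independent variables, \cite{Liggett09,Vandenberg} and the product
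formula Eq.~(\ref{product}) is a result of that type. The second is Wall's
continued fraction. \cite{Wall} The idea of turning the location of zeros into
Pad\'e bounds has been applied to the Ising model. \cite{Bessis}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static quenching and the quenching rate}

The structure that we need is most easily seen for immobile quenchers. A
quencher at site $r$ deactivates the target with the rate $k_r\ge0$, and we assume
\begin{equation}
0<\kappa\equiv\sum_r k_r<\infty .
\end{equation}
Initially the sites are occupied independently with probability $c$, which
corresponds to the thermodynamic limit of Ref.~\onlinecite{Seki}. Unless stated
otherwise, $0<c<1$. Natural decay of the target only multiplies $P$ by
$e^{-t/\tau_0}$, and it is omitted except in Sec.~\ref{secSV}. We define the
quenching rate by
\begin{equation}
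K(t,c)=-\frac{\partial}{\partial t}\ln P(t,c).
\end{equation}
Without diffusion we have, with $p_r=1-e^{-k_rt}$, \cite{Allinger}
\begin{equation}
P=\prod_r(1-cp_r),\qquad K=c\sum_r\frac{k_r(1-p_r)}{1-cp_r}.
\label{static}
\end{equation}
The quenching rate therefore has the form
\begin{equation}
K(t,c)=c\int_0^1\frac{d\rho_t(p)}{1-cp},
\label{rep}
\end{equation}
where $\rho_t$ is a positive measure on $[0,1]$ that does not depend on $c$. We
show next that Eq.~(\ref{rep}) remains exact in the presence of correlated
diffusion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quenching under diffusion with site blocking}

A quencher hops from $r$ to a vacant site $r'$ with the rate $w_{rr'}=w_{r'r}$,
and $\sum_{r'}w_{rr'}$ is assumed to be bounded. The model of
Ref.~\onlinecite{Seki} has $w_{rr'}=\Gamma/z$ between nearest neighbors, where
$z$ is the coordination number.

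It is convenient to use the stirring construction. \cite{Arratia,Jacoby} The
contents of $r$ and $r'$ are exchanged at the events of a Poisson process of
rate $w_{rr'}$. Site $r$ is probed at the events of a Poisson process of rate
$k_r$, and the target is quenched if a probed site is occupied. Tracing all
probing events before $t$ back to time $0$ gives a set $\xi_t$ of $X_t$ distinct
sites. The target survives if and only if all of them are initially vacant. Hence
\begin{equation}
P(t,c)=\left\langle(1-c)^{X_t}\right\rangle ,
\label{stirring}
\end{equation}
which also defines $P$ for complex $c$.

We first consider a lattice of $M$ sites. We give unit weight to every initial
configuration and denote by $U_t(A)$ the weight, at time $t$, of having an
excited target and the set $A$ of occupied sites. The generating function
\begin{equation}
Z(x_1,\dots,x_M;t)=\sum_A U_t(A)\prod_{r\in A}x_r
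\end{equation}
starts from $\prod_r(1+x_r)$ and obeys
\begin{equation}
\frac{\partial Z}{\partial t}
=\sum_{\{r,r'\}}w_{rr'}\left(Z^{rr'}-Z\right)
-\sum_r k_rx_r\frac{\partial Z}{\partial x_r},
\label{evolZ}
\end{equation}
where $Z^{rr'}$ is $Z$ with $x_r$ and $x_{r'}$ interchanged. Since hopping
conserves the number of quenchers,
\begin{equation}
P=(1-c)^MZ(x,\dots,x;t),\qquad x=c/(1-c).
\label{PZ}
\end{equation}

The essential property of $Z$ is
\begin{equation}
Z\ne0\quad\mbox{whenever}\quad{\rm Im}\,x_r>0\ \mbox{ for all }r .
\label{stable}
\end{equation}
Without reaction this is the theorem of Ref.~\onlinecite{BBL}. A short proof
that includes reaction is given in Appendix~\ref{appA}. The polynomial
$Z(x,\dots,x;t)$ has degree $M$, positive coefficients and constant term $1$. By
Eq.~(\ref{stable}) and complex conjugation its zeros are real, so it equals
$\prod_j(1+s_jx)$ with $s_j>0$. Setting $p_j=1-s_j$ in Eq.~(\ref{PZ}), we find
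\begin{equation}
P(t,c)=\prod_{j=1}^M\left[1-cp_j(t)\right],\qquad 0\le p_j<1 .
\label{product}
\end{equation}
Negative values of $p_j$ are excluded because Eq.~(\ref{stirring}) is positive
for $c<0$.

We also need the time derivative. Let all variables lie in the upper half plane.
Since $Z$ is of first degree in $x_r$, the ratio $Z^{-1}\partial Z/\partial x_r$
is either zero or equal to $1/(x_r-\zeta)$, where ${\rm Im}\,\zeta\le0$ by
Eq.~(\ref{stable}). Its imaginary part is therefore not positive. On the
diagonal $x_1=\dots=x_M=x$, this ratio is a rational function of $x$ that
vanishes at infinity and has real poles. The sign of its imaginary part forces
each pole to be simple with positive residue. Thus
\begin{equation}
\frac1Z\frac{\partial Z}{\partial x_r}=\sum_j\frac{a_{rj}s_j}{1+s_jx},
\qquad a_{rj}\ge0 .
\end{equation}
The hopping terms of Eq.~(\ref{evolZ}) vanish on the diagonal, and we obtain
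\begin{equation}
K=c\sum_j\frac{b_j(1-p_j)}{1-cp_j},\qquad b_j(t)=\sum_rk_ra_{rj}\ge0 .
\label{dynamic}
\end{equation}
This has the same form as Eq.~(\ref{static}). At each instant, the diffusing
quenchers act like static quenchers on independent fictitious sites.
Eq.~(\ref{dynamic}) proves Eq.~(\ref{rep}) for finite lattices, and the infinite
lattice is treated in Appendix~\ref{appB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adjoint equations for few quenchers and for one vacancy}

The moments of $\rho_t$ can be calculated without knowing the $p_j$. Let
$h_A(t)$ be the probability that $A\subset\xi_t$. Expansion of
Eq.~(\ref{stirring}) gives
\begin{equation}
P=\sum_{i\ge0}(-c)^ie_i(t),\qquad e_i(t)=\sum_{|A|=i}h_A(t).
\label{series}
\end{equation}
By considering the first exchange or probing event, we find
\begin{equation}
\frac{\partial h_A}{\partial t}
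=\sum_{r\in A}\sum_{r'\notin A}w_{rr'}\left(h_{A-r+r'}-h_A\right)
+\sum_{r\in A}k_r\left(h_{A-r}-h_A\right),
\label{adjoint}
\end{equation}
with $h_\emptyset=1$, and $h_A(0)=0$ for nonempty $A$. This linear equation
involves at most $|A|$ quenchers and does not contain $c$. For a single site,
$1-h_r$ is the pair survival probability of Sano and Tachiya. \cite{Sano}

According to Eq.~(\ref{rep}),
\begin{equation}
K=\sum_{i\ge0}m_i(t)\,c^{i+1},\qquad m_i(t)=\int_0^1p^i\,d\rho_t(p).
\end{equation}
Comparison with Eq.~(\ref{series}) shows that $m_0,\dots,m_{n-1}$ are determined
by problems with at most $n$ quenchers. For example,
\begin{equation}
m_0=\dot e_1=\sum_rk_r(1-h_r)=k_{\rm cv},\qquad m_1=e_1\dot e_1-\dot e_2 .
\end{equation}

Two further integrals follow from the fully occupied lattice, where
$P=e^{-\kappa t}$. A single vacancy performs a free random walk $r(t)$. If it
starts from $r$, the target survives with probability $e^{-\kappa t}v_r(t)$,
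where $v_r=\langle\exp\int_0^tk_{r(t')}dt'\rangle$ satisfies
\begin{equation}
\frac{\partial v_r}{\partial t}=\sum_{r'}w_{rr'}(v_{r'}-v_r)+k_rv_r,
\qquad v_r(0)=1 .
\label{vacancy}
\end{equation}
Hence $\ln P=-\kappa t+(1-c)\sum_r(v_r-1)+O[(1-c)^2]$. Letting $c\to1$ in
Eq.~(\ref{rep}) and in its derivative with respect to $c$, we obtain by monotone
convergence
\begin{equation}
\int_0^1\frac{d\rho_t}{1-p}=\kappa,\qquad
\int_0^1\frac{d\rho_t}{(1-p)^2}=\sum_rk_rv_r(t)\equiv k_{\rm v}(t).
\label{sumrules}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergent Pad\'e bounds}
\label{secPade}

Wall's theorem \cite{Wall} states that every positive measure $\rho$ on $[0,1]$
with mass $m_0>0$ has a convergent continued fraction
\begin{equation}
\int_0^1\frac{d\rho}{1-cp}=\frac{m_0}{1-\omega_0},\qquad
\omega_{i-1}=\frac{g_ic}{1-(1-g_i)\omega_i},\qquad 0\le g_i\le1 .
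\label{wall}
\end{equation}
Conversely, every such sequence $g_i$ comes from a positive measure on $[0,1]$.
The fraction ends at the first $g_i$ that equals $0$ or $1$. Up to that point,
the lists $(m_0,\dots,m_i)$ and $(m_0,g_1,\dots,g_i)$ determine each other
through the expansion in $c$.

We apply Eq.~(\ref{wall}) to $\rho_t$ and keep $g_1,\dots,g_{n-1}$, which are
known from $n$ quenchers. Let $K_n^-$ and $K_n^+$ be the values of
$cm_0/(1-\omega_0)$ obtained by setting $g_n=0$ and $g_n=1$, respectively. If the
fraction ends earlier, both equal $K$. For $n=2$ we have $g_1=m_1/m_0$ and
\begin{equation}
K_2^-=\frac{c\,k_{\rm cv}}{1-g_1c},\qquad
K_2^+=c\,k_{\rm cv}\left(1+\frac{g_1c}{1-c}\right).
\end{equation}
The two choices of $g_n$ give $\omega_{n-1}=0$ and $\omega_{n-1}=c$. Each step
of Eq.~(\ref{wall}) is a nondecreasing map of $[0,c]$ into itself. Therefore
\begin{equation}
K_1^-\le K_2^-\le\dots\le K\le\dots\le K_2^+\le K_1^+ .
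\label{nested}
\end{equation}

Geometric convergence of such fractions is classical. \cite{Gragg} The form that
we need follows from the Chebyshev polynomials $T_n$. Put $T=T_n(2/c-1)>1$ and
\begin{equation}
Q(p)=\frac{1-T_n(2p-1)/T}{1-cp}.
\end{equation}
The numerator vanishes at $p=1/c$, so $Q$ is a polynomial of degree $n-1$. Let
$\tilde\rho$ be any positive measure on $[0,1]$ with the moments
$m_0,\dots,m_{n-1}$. Since $|T_n(2p-1)|\le1$ on $[0,1]$,
\begin{equation}
\left(1-\frac1T\right)\int\frac{d\tilde\rho}{1-cp}\le\int Q\,d\rho_t
\le\left(1+\frac1T\right)\int\frac{d\tilde\rho}{1-cp}.
\label{cheb}
\end{equation}
By the converse part of Wall's theorem, both $K_n^+$ and $K_n^-$ come from such
measures. Using $T=(q^n+q^{-n})/2$, we find
\begin{equation}
\frac{K_n^+}{K_n^-}\le\frac{T+1}{T-1}
=\left(\frac{1+q^n}{1-q^n}\right)^2\equiv R_n(c),\qquad
q=\frac{1-\sqrt{1-c}}{1+\sqrt{1-c}} .
\label{ratio}
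\end{equation}
With $P_n^\pm=\exp(-\int_0^tK_n^\mp dt')$, time integration gives the main
result of this paper,
\begin{equation}
P_n^-\le P\le P_n^+,\qquad 1\le\frac{\ln P_n^-}{\ln P_n^+}\le R_n(c).
\label{main}
\end{equation}
It holds for all $t>0$, and $R_n$ depends neither on the lattice nor on the
reaction rates. At $c=1/2$ we have $R_2=9/8$, $R_3=50/49$ and $R_4=289/288$.
Three quenchers thus fix $\ln P$ within $2.1\%$, and four within $0.35\%$. The
two exponents in Eq.~(\ref{oldbounds}) differ by $39\%$ at this concentration.

For general measures, $R_n$ cannot be lowered. The $n$th divided difference at
the $n+1$ extrema of $T_n(2p-1)$ has weights of alternating sign. Its positive
and negative parts are two measures with the same first $n$ moments, and they
attain the two ends of Eq.~(\ref{cheb}).

Since $q\to1$ as $c\to1$, a second estimate is needed for the nearly full
lattice. Put $\epsilon=(n+1)^{-2}$ and
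\begin{equation}
\Phi(y)=\epsilon\,\frac{1-T_{n+1}(1-2y)}{2y}.
\end{equation}
This is a polynomial of degree $n$ with $\Phi(0)=1$. For $y=\sin^2\varphi$ it
equals $\epsilon\sin^2[(n+1)\varphi]/\sin^2\varphi$, so that
$0\le\Phi\le\min(1,\epsilon/y)\le2\epsilon/(y+\epsilon)$ on $[0,1]$. For
$y=1-cp$, the function $[1-\Phi(y)]/y$ is a polynomial of degree $n-1$ in $p$
that does not exceed $1/y$. Its integral with respect to $\rho_t$ is therefore
at most $K_n^-/c$. It follows that
\begin{equation}
K-K_n^-\le2c\int\left(\frac1y-\frac1{y+\epsilon}\right)d\rho_t
=2\left[K(t,c)-K\left(t,\frac c{1+\epsilon}\right)\right].
\label{modulus}
\end{equation}
Eqs.~(\ref{rep}) and (\ref{sumrules}) give $K\ge ck_{\rm cv}$ and
$\partial K/\partial c\le k_{\rm v}$. Hence, for all concentrations,
\begin{equation}
\frac{K-K_n^-}{K}\le\frac{2}{(n+1)^2}\,\frac{k_{\rm v}(t)}{k_{\rm cv}(t)} .
\label{quadratic}
\end{equation}

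%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localized reactions}

Closed expressions are obtained by combining one quencher with one vacancy. By
Eq.~(\ref{sumrules}), $d\rho_t/[\kappa(1-p)]$ is a probability measure. Denoting
its averages by a bar, we have
\begin{equation}
\frac{K}{c\kappa}=1-(1-c)\,\overline{\left(\frac{p}{1-cp}\right)},\qquad
\alpha\equiv\overline{p}=1-\frac{k_{\rm cv}}\kappa,\qquad
\beta\equiv\overline{\left(\frac p{1-p}\right)}=\frac{k_{\rm v}}\kappa-1 .
\end{equation}
The function $p/(1-cp)$ is convex in $p$. It is also the harmonic mean of $p$
and $p/(1-p)$ with weights $1-c$ and $c$, and a harmonic mean is jointly concave
in its arguments. Two applications of Jensen's inequality give
\begin{equation}
1-\frac{1-c}{(1-c)/\alpha+c/\beta}\le\frac K{c\kappa}
\le\frac{1-\alpha}{1-c\alpha}.
\label{twopoint}
\end{equation}
Eq.~(\ref{twopoint}) is valid for arbitrary $k_r$. For a static localized sink
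the measure is concentrated at one point, and both sides are exact.

We now treat two cases together. In the first, reaction occurs only at the
target site, with the rate $\kappa=k_0$. The second is the hopping-controlled
limit $k_0\to\infty$, on a lattice where the $z$ neighbors of the target are
equivalent by symmetry. In this limit the target site must be vacant initially,
and the first hop into it quenches the target. Thus $P$ equals $1-c$ times the
survival probability of a reduced problem, in which the target site is deleted
and $k_r=\Gamma/z$ on its neighbors. Our results apply to the reduced problem,
with $\kappa=\Gamma$.

In both cases, symmetry gives $h_r=\alpha$ and $v_r=1+\beta$ on every reactive
site $r$. Let $G_0$ be the Green's function of one walker without reaction, on
the lattice concerned, and put $\gamma(t)=\sum_{r'}G_0(r,r',t)k_{r'}$. The
Laplace transforms of Eqs.~(\ref{adjoint}) and (\ref{vacancy}) yield
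\begin{equation}
s\hat\alpha(s)=\frac{\hat\gamma(s)}{1+\hat\gamma(s)},\qquad
s\hat\beta(s)=\frac{\hat\gamma(s)}{1-\hat\gamma(s)},
\label{laplace}
\end{equation}
the second for large $s$. Hence $\hat\beta-\hat\alpha=2s\hat\alpha\hat\beta$.
Since $h_r$ and $v_r$ are nondecreasing in time by their definitions,
\begin{equation}
\beta(t)-\alpha(t)=2\int_0^t\beta(t-t')\,d\alpha(t')\le2\alpha(t)\beta(t).
\label{alphabeta}
\end{equation}
This means $1/\beta\ge1/\alpha-2$. For $\alpha<1/2$, Eq.~(\ref{twopoint})
therefore gives
\begin{equation}
c\kappa\,\frac{1-(1+c)\alpha(t)}{1-2c\alpha(t)}\le K(t,c)
\le c\kappa\,\frac{1-\alpha(t)}{1-c\alpha(t)} .
\label{closed}
\end{equation}
Both sides contain only the conventional rate coefficient, and the upper bound
holds for any $\alpha$. The ratio of the upper to the lower bound is
\begin{equation}
1+\frac{c(1-c)\alpha^2}{[(1-c)+c(1-\alpha)]\,[c(1-2\alpha)+(1-c)(1-\alpha)]}
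\le1+\frac{\alpha^2}{\left(1-\alpha+\sqrt{1-2\alpha}\right)^2},
\end{equation}
where the Cauchy--Schwarz inequality has been applied to the denominator.

By Eq.~(\ref{laplace}), $\alpha(t)$ increases to $u/(1+u)$, where
\begin{equation}
u=\hat\gamma(0).
\end{equation}
If $u<1$, Eq.~(\ref{closed}) holds at all times and concentrations, and the
ratio of its two sides is at most $1+\Delta_1$, with
\begin{equation}
\Delta_1=\frac{u^2}{\left(1+\sqrt{1-u^2}\right)^2}.
\label{Delta1}
\end{equation}
Eq.~(\ref{alphabeta}) then also gives $k_{\rm v}/k_{\rm cv}\le(1+u)/(1-u)$. By
Eq.~(\ref{quadratic}), $K_n^-$ converges in this case uniformly in time and
concentration together.

For finite $k_0$ we have $u=k_0\hat G_0(r,r,0)$. In the hopping-controlled
limit, $\alpha(\infty)$ is the return probability $1-1/W$ of the random walk,
where $W$ is Watson's integral. \cite{Hughes} Thus $u=W-1$, which is less than
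$1$ for the three cubic lattices. The values are listed in Table~\ref{table}.

\begin{table}[htbp]
\caption{Hopping-controlled limit on cubic lattices. $\Delta_1$ bounds the
relative error of Eq.~(\ref{closed}) for all $t$ and $c$. $\Delta_2$ bounds that
of Eq.~(\ref{Lambda}) for all $c$. Both are rounded upward from
Eqs.~(\ref{Delta1}) and (\ref{Delta2}).}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
Lattice & $u=W-1$ & $\Delta_1$ & $\Delta_2$\\ \hline
SC  & 0.516386 & $7.8\%$ & $4.1\%$\\
BCC & 0.393204 & $4.2\%$ & $1.5\%$\\
FCC & 0.344661 & $3.2\%$ & $1.0\%$
\end{tabular}
\end{ruledtabular}
\end{table}

In the hopping-controlled limit, Ref.~\onlinecite{Seki} gives $K=c\Gamma$. The
upper bound in Eq.~(\ref{closed}) is strictly smaller for every $t>0$, so it
gives a strictly better lower bound of $P$. It never exceeds
$ck_{\rm cv}(t)/(1-c)$, and hence it retains the non-exponential decay in one
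and two dimensions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stern-Volmer law}
\label{secSV}

The fluorescence intensity relative to that without quenchers is
\begin{equation}
\frac\eta{\eta_0}=\int_0^\infty\frac{dt}{\tau_0}\,e^{-t/\tau_0}P(t,c).
\end{equation}
Let $Y_n^\pm$ be the same integral with $P_n^\pm$ in place of $P$.
Eq.~(\ref{main}) and Jensen's inequality give
\begin{equation}
\left(Y_n^+\right)^{R_n}\le Y_n^-\le\eta/\eta_0\le Y_n^+ .
\end{equation}
Thus $\ln(\eta_0/\eta)$ is determined within the factor $R_n$ for every lifetime.

The direction of the deviation from linearity can also be settled. Integration
by parts expresses the apparent Stern-Volmer constant as a time average,
\begin{equation}
\frac{\eta_0/\eta-1}{c}
=\tau_0\,\frac{\int_0^\infty dt\,(K/c)\,e^{-t/\tau_0}P}
{\int_0^\infty dt\,e^{-t/\tau_0}P}.
\label{apparent}
\end{equation}
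By Eq.~(\ref{rep}), $K/c$ is nondecreasing in $c$. It is nonincreasing in $t$,
as shown in Appendix~\ref{appC}. When $c$ is raised to $c'$, the weight in
Eq.~(\ref{apparent}) is multiplied by $P(t,c')/P(t,c)$, which is also
nonincreasing in $t$. Two nonincreasing functions have nonnegative covariance,
so this change of weight cannot lower the average of $K(t,c)/c$. The apparent
constant is therefore nondecreasing in $c$. A Stern-Volmer plot can deviate only
upward from its initial tangent, whatever the lattice and the reaction rates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay kinetics at long times}

Since $K$ is nonincreasing in time, the decay rate
$\lambda(c)=\lim_{t\to\infty}K(t,c)$ exists. Any weak limit point of $\rho_t$
represents $\lambda$ through Eq.~(\ref{rep}). It is unique, because its moments
are the Taylor coefficients of $\lambda/c$. Hence all $m_i(t)$ converge. Their
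limits define bounds $\lambda_n^\pm$ as in Sec.~\ref{secPade}, and
Eqs.~(\ref{nested}), (\ref{ratio}) and (\ref{modulus}) hold for them.

Put $c=\sin^2\theta$ and $c'=\sin^2\theta'$, with angles in $(0,\pi/2)$, and
$k_\infty=k_{\rm cv}(\infty)$. In Appendix~\ref{appC} we prove, for arbitrary
$w_{rr'}$ and $k_r$,
\begin{equation}
\left|\sqrt{\lambda(c)}-\sqrt{\lambda(c')}\right|
\le\sqrt{2k_\infty}\,|\theta-\theta'| .
\label{lipschitz}
\end{equation}
Take $c'=c/(1+\epsilon)$ and $a=(1+\epsilon)^{-1/2}$. Then
\begin{equation}
\theta-\theta'=\int_a^1\frac{\sqrt c\,dy}{\sqrt{1-cy^2}}
\le\sqrt c\,\arccos a\le\sqrt{c\epsilon}.
\end{equation}
Together with $ck_\infty\le\lambda(c)$, this gives
$\lambda(c)-\lambda(c')\le2\sqrt{\lambda(c)}\sqrt{2k_\infty c\epsilon}
\le2\sqrt{2\epsilon}\,\lambda(c)$. Substitution into Eq.~(\ref{modulus}) yields
\begin{equation}
0\le\lambda-\lambda_n^-\le\frac{4\sqrt2}{n+1}\,\lambda .
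\label{uniform}
\end{equation}
The constant is the same for all lattices, all reaction rates and all $c<1$. The
decay rate in an arbitrarily crowded lattice is thus fixed, to a given relative
accuracy, by a bounded number of quenchers.

For localized reactions with $u<1$, the lower bound in Eq.~(\ref{closed}) tends to
\begin{equation}
\Lambda(c)=c\kappa\,\frac{1-cu}{D},\qquad D=1+(1-2c)u .
\label{Lambda}
\end{equation}
It is closer to the exact rate than Eq.~(\ref{Delta1}) suggests. In
Appendix~\ref{appD} we show
\begin{equation}
0\le\lambda-\Lambda\le\kappa c^2(1-c)^2\,\frac{u^3(4-3u)}{3(1-u)D^3}
\le\Delta_2\,\Lambda ,
\label{ratebounds}
\end{equation}
where
\begin{equation}
\Delta_2=\frac{4u^3(4-3u)}{81(1-u)^2(1+u)^{4/3}} .
\label{Delta2}
\end{equation}
Eq.~(\ref{Lambda}) is therefore exact to first order in $c$ and to first order
in $1-c$. For finite $k_0$, the equation for the pole of the approximation of
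Ref.~\onlinecite{Seki} has the same algebraic form, but with the Green's
function evaluated at $ck_0-\lambda$ instead of $0$.

As an example, take the hopping-controlled limit on the BCC lattice at $c=1/2$.
Eq.~(\ref{ratebounds}) gives
\begin{equation}
0.401\le\lambda/\Gamma\le0.408 .
\end{equation}
The value of Ref.~\onlinecite{Seki} is $0.5$, and Eq.~(\ref{oldbounds}) gives
the interval from $0.358$ to $0.498$. The formula $k_\infty\theta^2$ for large
targets, \cite{Meerson} if applied to this small target, gives $0.443$.

The crowded limit exhibits a threshold. For $u<1$, Eq.~(\ref{ratebounds}) implies
\begin{equation}
\lambda=\kappa\left[1-\frac{1-c}{1-u}\right]+O[(1-c)^2].
\end{equation}
Since $\lambda\le k_0$ and $\lambda$ is nondecreasing in $k_0$, the limit
$\lambda\to k_0$ also holds at $u=1$. For $u>1$, Eq.~(\ref{trial}) gives
$\lim_{c\to1}\lambda\le k_0(\cos^2\delta+\delta^2/u)$, which is less than $k_0$
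for small $\delta\ne0$. Hence
\begin{equation}
\lim_{c\to1}\lambda(c)=k_0\quad\mbox{if and only if}\quad
k_0\hat G_0(r,r,0)\le1 .
\end{equation}
Above the threshold, the rate jumps at $c=1$, where it equals $k_0$. The
threshold is the point at which $\hat\beta$ in Eq.~(\ref{laplace}) acquires a
pole at positive $s$. This pole describes a vacancy that stays near the target
in the surviving configurations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We have shown that the quenching rate under site blocking depends on
concentration in the same way as that of static quenching,
Eq.~(\ref{rep}). As a consequence, Pad\'e approximants in the concentration
bound the survival probability from both sides and converge geometrically.
Unlike the approximation of Ref.~\onlinecite{Seki}, their guaranteed accuracy
does not deteriorate at long times, in low dimensions or for fast reactions.

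For a localized sink, the conventional rate coefficient alone gives the kinetics
within a few percent in the hopping-controlled limit on the cubic lattices. The
same holds for finite $k_0$ when $u$ is about $1/2$ or smaller. These results
complement the hydrodynamic theories, \cite{Meerson,Grabsch,MeersonSmith} which
do not resolve the lattice scale.

Some limitations remain. We have not found an exact closed expression for
$\lambda(c)$. For $u\ge1$, which includes one and two dimensions, the closed
bounds are not tight at long times. Eq.~(\ref{adjoint}) must then be solved for
two or more quenchers, and we have not carried out that calculation. In this
range we have also not shown uniform convergence when $c\to1$ and $t\to\infty$
are taken together. Finally, the proof of Eq.~(\ref{stable}) needs symmetric
hopping rates, so it does not cover a potential between the target and the
quenchers.

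%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of $Z\ne0$ for ${\rm Im}\,x_r>0$}
\label{appA}

The property holds at $t=0$. We show that each term of Eq.~(\ref{evolZ}), acting
alone for a time $t$, preserves it. A reaction term replaces $x_r$ by
$e^{-k_rt}x_r$, which leaves the upper half plane invariant. A hopping term
replaces $Z$ by $(1-\nu)Z+\nu Z^{rr'}$, where $\nu=(1-e^{-2w_{rr'}t})/2$. It is
enough to show that $Z/Z^{rr'}$ is never a negative real number.

Fix all variables in the upper half plane and display only $x_r$ and $x_{r'}$.
Choose a M\"obius map $\mu(\zeta)=(a\zeta+b)/(e\zeta+f)$ of the unit disk onto
the upper half plane that sends $0$ to the hyperbolic midpoint of $x_r$ and
$x_{r'}$. Then $x_r=\mu(\zeta_0)$ and $x_{r'}=\mu(-\zeta_0)$ for some
$|\zeta_0|<1$. The function
\begin{equation}
J(\zeta)=(f+e\zeta)(f-e\zeta)\,Z\big(\mu(\zeta),\mu(-\zeta)\big)
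\end{equation}
is a polynomial of degree at most two without zeros in the open disk. It can be
written as $J(0)(1-a_1\zeta)(1-a_2\zeta)$ with $|a_1|,|a_2|\le1$. Therefore
\begin{equation}
\frac Z{Z^{rr'}}=\frac{J(\zeta_0)}{J(-\zeta_0)}
=\frac{1-a_1\zeta_0}{1+a_1\zeta_0}\cdot\frac{1-a_2\zeta_0}{1+a_2\zeta_0}.
\end{equation}
Both factors have positive real part, so their product is not a negative real
number.

By the Trotter product formula, the solution of Eq.~(\ref{evolZ}) is a limit of
polynomials with the property Eq.~(\ref{stable}). By Hurwitz's theorem, the
limit has the same property or vanishes identically. The latter is impossible,
because the constant term is $1$.

\section{Proof of Eq.~(\ref{rep}) for an infinite lattice}
\label{appB}

Let $I_r(t)=1$ if the content of site $r$ at time $t$ originates outside
$\xi_t$, and $I_r(t)=0$ otherwise. A probing event at $r$ increases $X_t$ by
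$I_r$, so
\begin{equation}
-\frac{\partial P}{\partial t}
=c\sum_rk_r\left\langle(1-c)^{X_t}I_r(t)\right\rangle .
\label{dP}
\end{equation}
Exhaust the lattice by finite subsets, keeping only the events inside each
subset. The number of probing events before $t$ is a Poisson variable of mean
$\kappa t$, and it bounds $X_t$. Each path traced backward makes finitely many
jumps. Hence $X_t$ and each $I_r(t)$ coincide with their infinite-lattice values
once the subset is large enough. By dominated convergence,
Eqs.~(\ref{stirring}) and (\ref{dP}) converge uniformly on bounded sets of
complex $c$. Since $P\ge e^{-\kappa t}$ for $0\le c\le1$, $K$ and all its
derivatives with respect to $c$ converge on $[0,1]$.

The finite-lattice measures have mass $k_{\rm cv}\le\kappa$, so a subsequence
converges weakly on $[0,1]$. Its limit satisfies Eq.~(\ref{rep}). The functions
$v_r\le e^{\kappa t}$ converge by the same argument. Thus $K=\kappa$ and
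$\partial K/\partial c=k_{\rm v}$ at $c=1$ also on the infinite lattice, which
gives Eq.~(\ref{sumrules}).

\section{Proof of $|\sqrt{\lambda(c)}-\sqrt{\lambda(c')}|
\le\sqrt{2k_\infty}\,|\theta-\theta'|$}
\label{appC}

Let $\sigma_r$ be the occupation number of site $r$, and let $S_{rr'}$ exchange
the contents of $r$ and $r'$. The operator
\begin{equation}
H=\sum_{\{r,r'\}}w_{rr'}(1-S_{rr'})+\sum_rk_r\sigma_r
\end{equation}
is self-adjoint and nonnegative in the scalar product $(\cdot,\cdot)$ of the
initial distribution. Functions of finitely many sites form a core.
\cite{Liggett85} Since $P=(1,e^{-tH}1)$ is a mixture of exponentials, $\ln P$ is
convex and $K$ is nonincreasing in $t$.

For a normalized function $F$ of finitely many sites, Jensen's inequality and
the positivity of the kernel of $e^{-tH}$ give
\begin{equation}
e^{-t(F,HF)}\le(F,e^{-tH}F)\le(\max|F|)^2P .
\end{equation}
The spectral theorem gives $P\le\exp[-t\inf_F(F,HF)]$. Hence
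$\lambda=\inf_F(F,HF)$.

We write $|\phi\rangle$ and $|\bullet\rangle$ for a vacant and an occupied site,
and $|\theta\rangle=\cos\theta|\phi\rangle+\sin\theta|\bullet\rangle$.
Multiplication by the square root of the initial distribution identifies the
functions $F$ with the unit vectors $\psi$ in which all but finitely many sites
are in the state $|\theta\rangle$. With the projector
$\Pi_{rr'}=(1-S_{rr'})/2$, we obtain
\begin{equation}
\lambda=\inf_\psi E(\psi),\qquad
E(\psi)=\sum_{\{r,r'\}}2w_{rr'}\|\Pi_{rr'}\psi\|^2+\sum_rk_r\|\sigma_r\psi\|^2 .
\label{variational}
\end{equation}
The concentration enters only through the state of the distant sites.

Let $O(\varphi)$ be the rotation taking $|\theta\rangle$ to
$|\theta+\varphi\rangle$. A uniform rotation of this kind is used in
Refs.~\onlinecite{Nakazato} and \onlinecite{Seki}. Here we let the angle vary in
space. Take real numbers $f_r$ that equal $1$ outside a finite set, put
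$\delta=\theta'-\theta$, and rotate site $r$ by $\delta f_r$. The resulting
vector $\psi'$ is admissible for $c'$. The projector $\Pi_{rr'}$ commutes with
equal rotations of $r$ and $r'$, and $\|O(\varphi)-1\|\le|\varphi|$. Therefore
\begin{equation}
\|\Pi_{rr'}\psi'\|\le\|\Pi_{rr'}\psi\|+|\delta|\,|f_r-f_{r'}|,\qquad
\|\sigma_r\psi'\|\le\|\sigma_r\psi\|+|\delta|\,|f_r| .
\end{equation}
Minkowski's inequality then gives
\begin{equation}
\sqrt{E(\psi')}\le\sqrt{E(\psi)}+|\delta|\sqrt{2C(f)},\qquad
C(f)=\sum_{\{r,r'\}}w_{rr'}(f_r-f_{r'})^2+\sum_rk_rf_r^2 .
\label{minkowski}
\end{equation}

It remains to show that $\inf_fC(f)=k_\infty$. Let $H_1$ be the restriction of
$H$ to one quencher, a bounded operator on square-summable functions of $r$.
With $f=1-h$ we have $C=\kappa-2k\cdot h+h\cdot H_1h$. The infimum of
$C+s\,h\cdot h$ for $s>0$ is $\kappa-k\cdot(s+H_1)^{-1}k$. By
Eq.~(\ref{adjoint}) this equals $s\hat k_{\rm cv}(s)$, which tends to $k_\infty$
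as $s\to0$. Taking the infima over $f$ and $\psi$ in Eq.~(\ref{minkowski}), and
then interchanging $c$ and $c'$, we obtain Eq.~(\ref{lipschitz}).

\section{Proof of $\lambda\le(1+\Delta_2)\Lambda$}
\label{appD}

We insert a product state into Eq.~(\ref{variational}). Related variational
arguments appear in Refs.~\onlinecite{Meerson} and \onlinecite{Jacoby}. If site
$r$ is in the state $|\theta_r\rangle$, then
\begin{equation}
E=\sum_{\{r,r'\}}w_{rr'}\sin^2(\theta_r-\theta_{r'})+\sum_rk_r\sin^2\theta_r .
\end{equation}
Choose $\theta_r=\theta-\delta\,\ell_r$, where $\ell_r$ equals $1$ on the
reactive sites and vanishes outside a finite set. By the Dirichlet principle,
the infimum of $\sum_{\{r,r'\}}w_{rr'}(\ell_r-\ell_{r'})^2$ is the capacity of
the reactive sites. The charges $k_r$ produce the potential $u$ on each of these
sites, so the capacity is $\kappa/u$. Using $\sin^2y\le y^2$ in the hopping
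terms, we find for every $u$ and $\delta$
\begin{equation}
\lambda/\kappa\le\sin^2(\theta-\delta)+\delta^2/u .
\label{trial}
\end{equation}

Now let $u<1$ and put $\chi=c(1-c)$. We use the identity
\begin{equation}
\sin^2(\theta-\delta)=c-\sqrt\chi\,\sin2\delta+(1-2c)\sin^2\delta ,
\end{equation}
together with $\sin2\delta\ge2\delta-4\delta^3/3$ and
$\delta^2-\delta^4/3\le\sin^2\delta\le\delta^2$ for $\delta\ge0$. This gives
\begin{equation}
\frac\lambda\kappa\le c-2\sqrt\chi\,\delta+\frac Du\,\delta^2
+\frac43\sqrt\chi\,\delta^3+\frac13\max(2c-1,0)\,\delta^4 .
\end{equation}
At $\delta=u\sqrt\chi/D$, the first three terms add up to
$c-\chi u/D=\Lambda/\kappa$. Since $D\ge1-u$, the last two add up to at most
\begin{equation}
\frac{\chi^2u^3}{3D^3}\left(4+\frac u{1-u}\right)
=\frac{\chi^2u^3(4-3u)}{3(1-u)D^3}.
\end{equation}
This is the middle inequality of Eq.~(\ref{ratebounds}).

For the last inequality, put $y=(1-u)c/(1-c)$. Then $D=(1-c)(1+u+y)$ and
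$1-cu=(1-c)(1+y)$, so that
\begin{equation}
\frac{\kappa\chi^2}{D^3\Lambda}=\frac1{1-u}\,\frac y{(1+u+y)^2(1+y)} .
\end{equation}
By H\"older's inequality, $(1+u+y)^2(1+y)\ge(b+y)^3$ with $b=(1+u)^{2/3}$. The
maximum of $y/(b+y)^3$ over $y\ge0$ is $4/(27b^2)$. Combining these estimates,
we obtain Eq.~(\ref{Delta2}).

\end{document}
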